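\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\scrC}{\EuScript{C}}
\newcommand{\scrR}{\EuScript{R}}
\newcommand{\scrV}{\EuScript{V}}
\newcommand{\scrX}{\EuScript{X}}
\newcommand{\Jac}{\EuScript{J}\mathrm{ac}}
\newcommand{\Lcon}{\Lambda_{\mathrm{con}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\sE}{\mathsf{E}}
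\newcommand{\sG}{\mathsf{G}}
\newcommand{\lal}{[\![}
\newcommand{\ral}{]\!]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\id}{inj.dim}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\twosilt}{2-silt}

\begin{document}

\title{Unique realisation and derived equivalence of Type $A$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang realised the Jacobi algebra of every Type $A$ potential on the double $A_n$ quiver as the contraction algebra of a crepant resolution of a $cA_n$ singularity, and classified the finite-dimensional ones up to derived equivalence. With no finiteness or isolatedness hypothesis, we (1) prove that the realisation is unique, and (2) classify all Type $A$ potentials up to derived equivalence. The complete derived invariant is the singularity, together with an involution on its branches and the inversion graph of that involution. This settles a question of Zhang.

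The main step holds in every Dynkin type. The contraction algebra of a crepant resolution of a cDV singularity has self-injective dimension at most one, and every basic algebra in its derived equivalence class with this property comes from a crepant resolution of the same singularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\parskip 5pt

\section{Introduction}

\subsection{Motivation}
A crepant resolution $\pi\colon\scrX\to\Spec\scrR$ of a complete local compound Du Val (cDV) singularity has a contraction algebra $\Lcon(\pi)$ \cite{DW}, which is finite-dimensional exactly when $\scrR$ is isolated. In that case its derived equivalence class is well understood. By August \cite{A}, the basic algebras in the class are the contraction algebras of the crepant resolutions of $\scrR$, and by the Donovan--Wemyss conjecture, proved in \cite{JKM}, the class determines $\scrR$.

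Zhang \cite{Z1} described the contraction algebras of $cA_n$ singularities by potentials. His realisation theorem \cite[1.1]{Z1} shows that every Type $A$ potential comes from such a singularity, which is a case of the Realisation Conjecture of Brown--Wemyss \cite{BW1}. Using \cite{A,JKM}, he then matched the derived equivalence classes of Type $A$ potentials \emph{with finite-dimensional Jacobi algebra} with the \emph{isolated} $cA_n$ singularities having a crepant resolution \cite[1.4]{Z1}.

Much less is known when $\pi$ contracts a divisor. The analogue of the Donovan--Wemyss conjecture is raised in \cite{BW1} and recorded as open in \cite{BW2}. For $cA_n$ singularities, it is known that the contraction algebra determines the Gopakumar--Vafa invariants \cite{Z2}. As for derived equivalence, Zhang notes that the example $uv=x^2y$ appears to obstruct a direct extension of his correspondence, and he leaves a question about the double $A_3$ quiver open at the end of \cite[\S6]{Z1}. In this paper we solve both the isomorphism problem and the derived equivalence problem for all Type $A$ potentials.

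\subsection{Main Results}\label{mainresults}
Fix $n\geq1$. The quiver $Q_n$ has vertices $1,\dots,n$, a loop $a_{2i-1}$ at each vertex $i$, and arrows $a_{2i}\colon i\to i+1$ and $b_{2i}\colon i+1\to i$ for $i<n$. Put $\x_{2i-1}=\x'_{2i-1}=a_{2i-1}$, and let $\x_{2i}$ and $\x'_{2i}$ be the $2$-cycles formed by $a_{2i},b_{2i}$, based at $i$ and $i+1$ respectively. By \cite[\S4]{Z1}, every Type $A$ potential has the same Jacobi algebra as one of the form
\begin{equation}\label{eq:potential}
f=\sum_{i=1}^{2n-2}\x_i'\x_{i+1}+\sum_{i=1}^{2n-1}\sum_{j\geq2}\kappa_{ij}\x_i^j,\qquad\kappa_{ij}\in\C,
\end{equation}
so we take \eqref{eq:potential} as the definition. We write $f\cong f'$ if the complete Jacobi algebras $\Jac(f)$ and $\Jac(f')$ are isomorphic, and $f\simeq f'$ if they are derived equivalent.

Let $S=\C\lal x,y\ral$. A \emph{configuration} is a tuple $\g=(g_0,\dots,g_n)$ of elements of order one in $S$. The ideals $(g_i)$ are its \emph{branches}, and they may repeat. We write $\g\cong\g'$ if an automorphism of $S$ takes $(g_i)$ to $(g_i')$ for every $i$. For a permutation $w$ of $\{0,\dots,n\}$ set $\g^w=(g_{w(0)},\dots,g_{w(n)})$, and set $\g^{\mathrm{rev}}=(g_n,\dots,g_0)$. A configuration determines a crepant resolution $\pi_\g$ of the $cA_n$ singularity
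\[
\scrR_\g=\C\lal u,v,x,y\ral/(uv-g_0\cdots g_n),
\]
see \S\ref{sec:cAn}. This singularity is isolated if and only if no branch repeats. Given $f$ as in \eqref{eq:potential}, put
\[
h_0=y,\quad h_1=x,\quad h_{i+1}=-h_{i-1}-\sum_{j\geq2}j\kappa_{ij}h_i^{j-1},\qquad \g(f)=(h_0,h_2,\dots,h_{2n}).
\]
Zhang's realisation is an isomorphism $\Jac(f)\cong\Lcon(\pi_{\g(f)})$. Our first result is that there is no other.

\begin{theorem}[\ref{thm:unique}]\label{intro:unique}
For every Type $A$ potential $f$ there is, up to isomorphism, exactly one crepant resolution $\pi$ of a cDV singularity with $\Lcon(\pi)\cong\Jac(f)$. Moreover, $f\cong f'$ if and only if $\g(f')\cong\g(f)$ or $\g(f')\cong\g(f)^{\mathrm{rev}}$.
\end{theorem}

The derived classification needs one more invariant. Define an involution $\tau_\g$ of $\{0,\dots,n\}$ by reversing the occurrences of each branch: if a branch occupies the positions $i_1<\dots<i_m$, then $\tau_\g(i_k)=i_{m+1-k}$. For a permutation $\tau$, write
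\[
\Inv(\tau)=\bigl\{\{j,k\}\mid j<k\text{ and }\tau(j)>\tau(k)\bigr\}.
\]
We write $\g\approx\g'$ if there is a permutation $w$ such that
\begin{equation}\label{eq:approx}
\g'\cong\g^w,\qquad w\tau_{\g'}w^{-1}=\tau_\g,\qquad w\bigl(\Inv(\tau_{\g'})\bigr)=\Inv(\tau_\g).
\end{equation}
This is an equivalence relation, and $\g\approx\g^{\mathrm{rev}}$.

\begin{theorem}[\ref{thm:derived}]\label{intro:derived}
Type $A$ potentials satisfy $f\simeq f'$ if and only if $\g(f)\approx\g(f')$, and in that case a two-term tilting complex gives a derived equivalence. For every $n$, the map $f\mapsto\g(f)$ induces a bijection
\[
\{\text{Type $A$ potentials on }Q_n\}/{\simeq}\quad\longleftrightarrow\quad\{\text{configurations }(g_0,\dots,g_n)\}/{\approx}.
\]
\end{theorem}

If $\Jac(f)$ is finite-dimensional then $\tau_{\g(f)}$ is the identity, and only the plane curve $g_0\cdots g_n=0$ remains. This is \cite[1.4]{Z1}, here obtained without \cite{JKM}. In general, we can say exactly how far that statement extends.

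\begin{cor}[\ref{cor:base}]
Derived equivalent Type $A$ potentials are realised on isomorphic singularities. Conversely, the contraction algebras of all crepant resolutions of $\scrR_\g$ are derived equivalent if and only if $\scrR_\g$ is isolated or is isomorphic to the singularity $uv=y^{n+1}$.
\end{cor}

The proof of \ref{intro:derived} rests on the following result, which holds in every Dynkin type. Here $\id B$ is the injective dimension of $B$ as a left module over itself.

\begin{theorem}[\ref{thm:gorenstein}, \ref{thm:cDV}]\label{intro:cDV}
Let $\pi$ be a crepant resolution of a cDV singularity $\scrR$, not necessarily isolated. Then $\id\Lcon(\pi)\leq1$. For a basic algebra $B$ derived equivalent to $\Lcon(\pi)$, the following are equivalent.
\begin{enumerate}
\item $B$ is the contraction algebra of a crepant resolution of some cDV singularity.
\item $\id B\leq1$.
\item $B$ is the contraction algebra of a crepant resolution of $\scrR$.
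\end{enumerate}
\end{theorem}

For isolated $\scrR$ all these algebras are symmetric, so (2) is automatic, and (3) is due to August \cite{A}. In general (2) can fail, see \ref{ex:cA2}. We do not claim that the contraction algebra determines a non-isolated singularity of type $D$ or $E$.

Our substitute for symmetry is that the dualising complex of $\Lcon(\pi)$ is a two-term tilting complex. In Type $A$ it acts on the Grothendieck group by $\tau_\g$, which explains \eqref{eq:approx}. Three earlier ideas guide the argument. The bound on injective dimension is an analogue of a theorem of Keller--Reiten \cite{KR}. The use of the Nakayama functor to select tilting complexes follows Aihara--Mizuno \cite{AM}, who treat Dynkin preprojective algebras. The reduction to two-term complexes imitates the solution of the conjugacy problem for braids by Garside and Elrifai--Morton \cite{EM}.

\subsection{Special cases: $A_3$}
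On the double $A_3$ quiver without loops, let $\x$ and $\y$ be the two $2$-cycles at the middle vertex. The question left open in \cite{Z1} is whether $\x^2+\x\y$ and $\x^2+\x\y+\frac14\y^2$ are derived equivalent. They are not.

\begin{cor}[\ref{cor:A3}]
On the double $A_3$ quiver without loops, two Type $A$ potentials with infinite-dimensional Jacobi algebras are derived equivalent only if they are isomorphic. In particular $\x^2+\x\y\not\simeq\x^2+\x\y+\frac14\y^2$.
\end{cor}

Once loops are allowed, there are infinite-dimensional examples with three vertices which are derived equivalent but not isomorphic, see \ref{ex:double}.

\subsection*{Conventions}
All algebras, isomorphisms and equivalences are $\C$-linear, and crepant resolutions are projective. Two resolutions are isomorphic if they are identified by compatible isomorphisms of their sources and their targets.
\begin{enumerate}
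\item Modules are right modules unless stated otherwise, and $\alpha\beta$ means $\beta$ followed by $\alpha$.
\item $V=\C\lal t\ral$, and \emph{torsion} always refers to $V$. The $\C$-dual of $Y$ is $Y^*$.
\item $[a,b)=\{a,\dots,b-1\}$, and $\triangle$ denotes symmetric difference.
\end{enumerate}

\section{Algebraic Preliminaries}\label{sec:alg}
In this section $A$ is a basic $V$-algebra, finitely generated as a $V$-module, with primitive idempotents $e_1,\dots,e_n$. It may have torsion.

\subsection{Two-term complexes}
Write $\per A=\mathrm{K}^{\mathrm{b}}(\operatorname{proj}A)$. For $X,Y\in\per A$, write $X\geq Y$ if $\Hom(X,Y[i])=0$ for all $i>0$. A complex $T$ is \emph{presilting} if $T\geq T$, \emph{silting} if it also generates $\per A$ as a thick subcategory, and \emph{tilting} if in addition $\Hom(T,T[i])=0$ for $i<0$. Silting complexes will be taken basic, and then $\geq$ is a partial order on them. If $T$ is silting, then $T\geq X\geq T[1]$ if and only if $X$ is the cone of a morphism in $\add T$. For these facts see \cite[\S2]{AI}. The basic algebras derived equivalent to $A$ are the endomorphism algebras of tilting complexes \cite{R}.

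A perfect complex is \emph{two-term} if it is isomorphic to a complex of projectives in degrees $-1,0$. Write $\twosilt A$ for the poset of two-term silting complexes.

\begin{notation}\label{not:H}
For two-term complexes $U,U'$ and a $V$-central $A$-bimodule $L$, set
\[
\langle U,U'\rangle_L=\Hom^\bullet_A(U,U'\otimes_AL),\qquad H^p(U,U';L)=H^p\langle U,U'\rangle_L.
\]
This complex lies in degrees $-1,0,1$ and is exact in $L$, so $H^1(U,U';-)$ is right exact. In particular a presilting $U$ stays presilting over every quotient of $A$, and by Nakayama's lemma $U$ is presilting if and only if $U/tU$ is.
\end{notation}

\begin{prop}\label{prop:twoterm}
The following hold.
\begin{enumerate}
\item Reduction modulo $t$ is an isomorphism of posets $\twosilt A\to\twosilt(A/tA)$.
\item A two-term presilting complex is determined by its class in $K_0(\per A)$. It is silting if it has $n$ non-isomorphic indecomposable summands.
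\item If $\twosilt A$ is finite, then every torsion class of finite-dimensional $A/tA$-modules consists of the modules generated by $H^0(U/tU)$, for some $U\in\twosilt A$.
\end{enumerate}
\end{prop}
\begin{proof}
The bijection in (1) is \cite[1.5]{Ki}, and it preserves and reflects the order by \ref{not:H}. Then (3) follows from \cite[2.7, 3.2]{AIR} and \cite[3.8]{DIJ}. The second assertion of (2) follows from Bongartz completion \cite[\S2]{Ki}. For the first, let $U,U'$ be two-term presilting with the same class. Then $U/tU\cong U'/tU'$ by \cite[5.5]{AIR}. Hence $H^1(U,U';A)=0$ by Nakayama's lemma, and so $H^1(U,U';tA)=0$. The isomorphism therefore lifts to a morphism $U\to U'$, which is again an isomorphism.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\bar A$ be a quotient of $A$, let $\rho$ be a $V$-algebra automorphism of $\bar A$ fixing every $e_i$, and let $L$ be an $\bar A$-bimodule. Write ${}_\rho L$ and $L_\rho$ for its twists on the left and on the right. If $T$ is two-term presilting, then $\langle T,T\rangle_L$, $\langle T,T\rangle_{{}_\rho L}$ and $\langle T,T\rangle_{L_\rho}$ are homotopy equivalent over $V$.
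\end{lemma}
\begin{proof}
Put $\bar T=T\otimes_A\bar A$, so that $\langle T,T\rangle_L=\Hom^\bullet_{\bar A}(\bar T,\bar T\otimes_{\bar A}L)$. Twisting $L$ on one side has the effect of twisting one copy of $\bar T$ by $\rho^{\pm1}$. Such a twist of $\bar T$ is presilting and has the same class as $\bar T$, so it is isomorphic to $\bar T$ by \ref{prop:twoterm}(2).
\end{proof}

\subsection{Duality and bounds}
Let $\D=\RHom_V(-,V)[1]$. We compute it with the complex of injectives $\C(\!(t)\!)\to\C(\!(t)\!)/V$ in degrees $-1,0$. It is a duality between the bounded derived categories of finitely generated left and right $A$-modules, and there are exact sequences
\begin{equation}\label{eq:UCT}
0\to(\tors H^{-i}G)^*\to H^i(\D G)\to\Hom_V(H^{-i-1}G,V)\to0.
\end{equation}
Set $\omega=\D A$, a complex of bimodules, and $\nu=-\otimes_A^{\mathbf L}\omega$. For $X,Y\in\per A$ there is a natural isomorphism
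\begin{equation}\label{eq:serre}
\RHom_A(Y,\nu X)\cong\D\RHom_A(X,Y).
\end{equation}

\begin{definition}
Suppose that $\omega$ is perfect as a complex of right modules. We call a silting complex $T$ \emph{balanced} if $T\geq\nu T\geq T[1]$.
\end{definition}

\begin{lemma}\label{lem:balanced}
The following hold.
\begin{enumerate}
\item $\id A\leq1$ if and only if $\omega$ is two-term as a complex of right modules.
\item If $\omega$ is perfect and $T$ is tilting, then $T$ is balanced if and only if $\id\End(T)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a simple left module $Y$ we have $\D(\omega\otimes^{\mathbf L}_AY)\cong\RHom_{A^{\mathrm{op}}}(Y,A)$. So if $\id A\leq1$, the minimal projective resolution of $\omega$ lies in degrees $-1,0$. Conversely, if $\omega$ is two-term then $A\cong\D\omega$ is represented by a complex of injective left modules in degrees $-1,0,1$.

(2) Put $B=\End(T)$. The equivalence $\RHom_A(T,-)$ sends $T$ to $B$, and by \eqref{eq:serre} it sends $\nu T$ to $\D B$. Now apply (1) to $B$.
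\end{proof}

The next result gives bounds which are valid among all silting complexes, not only the two-term ones.

\begin{lemma}\label{lem:join}
Suppose that $\twosilt A$ is finite.
\begin{enumerate}
\item If $X\in\per A$ and $A\geq X$, then there is $U\in\twosilt A$ such that, for all $Z\in\per A$,
\[
Z\geq U\iff Z\geq X\text{ and }Z\geq A[1].
\]
\item Any $X_1,X_2\in\twosilt A$ have a least upper bound $X_1\vee X_2$ and a greatest lower bound $X_1\wedge X_2$ in the poset of all silting complexes, and both are two-term.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $P\in\per A$, let $\scrV(P)$ be the class of complexes $Y$ with finite-dimensional total cohomology such that $\Hom(P,Y[i])=0$ for all $i\leq0$. Thus $\scrV(A[1])$ consists of those $Y$ with no cohomology in negative degrees. For such $Y$, and for $A\geq P$, we have $Y\in\scrV(P)$ if and only if $\Hom(H^0P,H^0Y)=0$. This Hom space has finite length over $V$, so it vanishes if and only if
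\[
\Hom\bigl(H^0P/tH^0P,\ \ker(t\colon H^0Y\to H^0Y)\bigr)=0.
\]
By \ref{prop:twoterm}(3), choose $U\in\twosilt A$ such that $H^0U/tH^0U$ and $H^0X/tH^0X$ generate the same torsion class. Since $A[1]$ is the cone of a morphism in $\add U$, we have $\scrV(U)\subseteq\scrV(A[1])$. Therefore
\[
\scrV(U)=\scrV(X)\cap\scrV(A[1]).
\]
Given $Z$, let $Y_Z=\operatorname{cone}(t\colon\nu Z\to\nu Z)[-2]$. By \eqref{eq:serre}, $\Hom(P,Y_Z[i])$ is dual to $H^{1-i}$ of the cone of $t$ on $\RHom(Z,P)$. By Nakayama's lemma, $Y_Z\in\scrV(P)$ if and only if $Z\geq P$, and the claim follows.

(2) For the upper bound apply (1) to $X_1\oplus X_2$, noting that a silting complex $Z\geq X_1$ satisfies $Z\geq A[1]$. The duality $\Hom_A(-,A)[1]\colon\per A\to\per A^{\mathrm{op}}$ reverses $\geq$ and preserves two-term silting complexes, so it gives the lower bound.
\end{proof}

\section{Geometric Preliminaries}

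\subsection{Contraction algebras}\label{sec:con}
Let $\pi\colon\scrX\to\Spec\scrR$ be a crepant resolution of a complete local cDV singularity, with $n\geq1$ curves over the closed point. The tilting bundle of \cite{V} pushes forward to a basic Cohen--Macaulay (CM) module $\scrR\oplus M$, where $M=M_1\oplus\dots\oplus M_n$. Write $\scrC=\underline{\mathrm{CM}}\,\scrR$ for the stable category. Then
\[
\Lcon(\pi)=\End_\scrC(M).
\]
By \cite{E}, $\scrC$ is the homotopy category of the dg category of matrix factorisations. The Hom complexes there are $2$-periodic, so $[2]$ is the identity.

Fix $t$ in the maximal ideal such that $\scrR/t$ is a Du Val singularity. The divisor $t=0$ meets the singular locus of $\scrR$ only at the closed point, so all Hom spaces in $\scrC$ are finitely generated over $V$. Their torsion submodules are their largest submodules of finite length.

\begin{theorem}[{\cite{IW1,W}}]\label{thm:known}
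With notation as above, the following hold.
\begin{enumerate}
\item The module $M$ determines $\pi$ up to isomorphism over $\Spec\scrR$.
\item An object $X\in\scrC$ lies in $\add M$ if and only if $\Hom_\scrC(M,X[1])$ is torsion-free.
\item If $M'\in\scrC$ is basic with $n$ indecomposable summands and $\Hom_\scrC(M',M'[1])$ is torsion-free, then $M'$ is the object attached to a crepant resolution of $\scrR$.
\item If $X$ is locally free on the punctured spectrum, then $\Hom_\scrC(X,Y)\cong\Hom_\scrC(Y,X)^*$, functorially in $X$ and in $Y\in\scrC$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[\S4]{W}, $\pi\mapsto\scrR\oplus M$ is a bijection from crepant resolutions to basic CM generators giving noncommutative crepant resolutions. This contains (1). For CM modules $X,Y$, the module $\Hom_\scrR(X,Y)$ is CM if and only if $\Ext^1_\scrR(X,Y)$ has no nonzero submodule of finite length \cite[\S2]{IW1}. So (2) says that $\scrR\oplus M$ is a CT module, which holds by \cite[1.13]{IW1}. In (3), $\scrR\oplus M'$ is modifying, hence a summand of a maximal modifying module. The latter has $n+1$ non-isomorphic indecomposable summands and gives a noncommutative crepant resolution \cite[1.13, 1.17, 1.19]{IW1}, which proves (3). Finally, (4) is Auslander--Reiten duality \cite[1.5]{IW1}.
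\end{proof}

\begin{lemma}\label{lem:slice}
Let $A=\Lcon(\pi)$, and let $\Pi$ be the preprojective algebra of the Dynkin diagram of $\scrR/t$. Then $A/tA\cong e\Pi e$ for a sum $e$ of vertex idempotents. In particular $\twosilt A$ is finite.
\end{lemma}
\begin{proof}
Since $\Ext^1_\scrR(M,M)$ is torsion-free, $\End_\scrR(\scrR\oplus M)/t\cong\End_{\scrR/t}(\scrR/t\oplus M/tM)$. Thus the $M_i/tM_i$ are distinct nonfree indecomposable CM $\scrR/t$-modules, and $A/tA$ is the stable endomorphism algebra of their sum. The stable Auslander algebra of $\scrR/t$ is $\Pi$, which gives the first claim. There is a full embedding $\per e\Pi e\to\per\Pi$ preserving two-term complexes, and $\Pi$ has finitely many indecomposable two-term presilting complexes \cite{M}. Now use \ref{prop:twoterm}(1).
\end{proof}

\subsection{$cA_n$ singularities}\label{sec:cAn}
For a configuration $\g$ and $J\subseteq\{0,\dots,n\}$, put $g_J=\prod_{j\in J}g_j$. The symbols $g_{<i}$, $g_{\geq i}$ and $g_{>i}$ denote the corresponding products. Let $\pi_\g$ be the crepant resolution of $\scrR_\g$ with $M_i=(u,g_{<i})$, and write $A(\g)=\Lcon(\pi_\g)$.

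\begin{theorem}\label{thm:zhang}
The following hold.
\begin{enumerate}
\item \textnormal{\cite[\S5]{IW2}} Every crepant resolution of a $cA_n$ singularity is isomorphic to some $\pi_\g$. The crepant resolutions of $\scrR_\g$ are the $\pi_{\g^w}$.
\item \textnormal{\cite[1.1, 1.3, \S5]{Z1}} If $f$ is a Type $A$ potential, then $\g(f)$ is a configuration and $\Jac(f)\cong A(\g(f))$. Every $A(\g)$ is isomorphic to $\Jac(f)$ for some Type $A$ potential $f$ on $Q_n$.
\end{enumerate}
\end{theorem}

If $\g\cong\g'$ then $\pi_\g\cong\pi_{\g'}$, by \ref{thm:known}(1). Also $\pi_\g\cong\pi_{\g^{\mathrm{rev}}}$, since exchanging $u$ and $v$ takes $(u,g_{<i})$ to $(v,g_{<i})\cong(u,g_{\geq i})$.

By Kn\"orrer periodicity \cite{Kn} we identify $\scrC$ with $\underline{\mathrm{CM}}\,S/(g_0\cdots g_n)$, in such a way that $(u,g_J)$ becomes $S/g_J$. Thus $M_i=S/g_{<i}$. We use this notation for $0\leq i\leq n+1$, so that $M_0=0$ and $M_{n+1}$ is free. Let $\alpha_i\colon M_i\to M_{i+1}$ be multiplication by $g_i$, and let $\beta_i\colon M_{i+1}\to M_i$ be the projection. The next description is standard, compare \cite{EL,Z2}.

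\begin{lemma}\label{lem:pres}
For $1\leq i\leq j\leq n$, put $I_{ij}=(g_{<i},g_{\geq j})$.
\begin{enumerate}
\item The $S$-modules $e_jA(\g)e_i$ and $e_iA(\g)e_j$ are isomorphic to $S/I_{ij}$, with generators $\alpha_{j-1}\cdots\alpha_i$ and $\beta_i\cdots\beta_{j-1}$.
\item $A(\g)$ is the path algebra over $S$ of the double $A_n$ quiver, modulo the relations
\[
\beta_i\alpha_i=g_ie_i,\quad\alpha_i\beta_i=g_ie_{i+1}\quad(1\leq i<n),\qquad g_0e_1=0,\quad g_ne_n=0.
\]
\item For $0\leq j<k\leq n$, factoring out the $e_l$ with $l\leq j$ or $l>k$ gives $A(g_j,\dots,g_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Before passing to the stable category, both Hom modules in (1) are isomorphic to $S/g_{<i}$, with the stated generators. The maps factoring through $M_{n+1}$ are the multiples of $g_{\geq j}$. This proves (1). The relations in (2) hold in $A(\g)$. They reduce every path to a multiple of one of the generators in (1), and they imply $g_{<i}e_i=0=g_{\geq j}e_j$. So (2) follows from (1), and (3) follows from (2).
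\end{proof}

\section{Uniqueness of the Realisation}
In this section we recover $\g$ from $A(\g)$, and then exclude realisations of type $D$ and $E$. The first step is to recover the $S$-algebra structure.

\begin{lemma}\label{lem:centre}
The map from $S$ to the centre of $A(\g)$ is surjective.
\end{lemma}
\begin{proof}
A central element has the form $z=\sum z_ie_i$ with $z_i\in S$, and commuting with $\alpha_i$ gives $z_i\equiv z_{i+1}$ modulo $I_{i,i+1}=(g_{<i},g_{>i})$. After subtracting $z_1$, we have $ze_1=0$. Suppose that $ze_1=\dots=ze_i=0$. Then $z_{i+1}\in I_{i,i+1}$, so $ze_{i+1}=sg_{<i}e_{i+1}$ for some $s\in S$. Since $g_{<i}$ kills $e_1,\dots,e_i$, the central element $z-sg_{<i}$ kills $e_1,\dots,e_{i+1}$. The result follows by induction.
\end{proof}

\begin{prop}\label{prop:iso}
If $A(\g)\cong A(\g')$, then $\g'\cong\g$ or $\g'\cong\g^{\mathrm{rev}}$.
\end{prop}
\begin{proof}
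Let $\psi\colon A(\g)\to A(\g')$ be an isomorphism. After composing with an inner automorphism, $\psi$ permutes the $e_i$. Apart from loops, the Gabriel quiver of either algebra is the double $A_n$ quiver. So, after reversing $\g$ if necessary, $\psi(e_i)=e_i$ for all $i$.

By \ref{lem:centre}, $\psi$ restricts to an isomorphism between two nonzero quotients of $S$. Any such isomorphism lifts to an automorphism of $S$: lift it on a minimal set of generators of the maximal ideal, and complete the two coordinate systems by elements of the kernels. Replacing $\g$ by an isomorphic configuration, we may therefore assume that $\psi$ is $S$-linear. Then $\g$ and $\g'$ have the same ideals $I_{ij}$.

Put $\ell_i=\lcm(g_{<i},g_{>i})$. We claim that
\begin{equation}\label{eq:close}
g_i'\in(g_i,\ell_i)\qquad\text{for }0\leq i\leq n.
\end{equation}
For $i=0$ and $i=n$ the right side is $I_{11}$ and $I_{nn}$ respectively, so this is clear. Let $0<i<n$. By \ref{lem:pres}(1), $\psi$ multiplies $\alpha_i$ and $\beta_i$ by units of $S$. If $s$ is the product of these units, the relations in \ref{lem:pres}(2) show that $z=g_i-sg_i'$ lies in $I_{ii}\cap I_{i+1,i+1}$. Hence we can write
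\[
z=c_1g_{<i}+c_2g_ig_{>i}=c_3g_{<i}g_i+c_4g_{>i}.
\]
The element $(c_1-c_3g_i)g_{<i}=(c_4-c_2g_i)g_{>i}$ is divisible by $\ell_i$, and it is congruent to $z$ modulo $g_i$. This proves \eqref{eq:close}.

If the branch $(g_i)$ repeats in $\g$, then $g_i$ divides $\ell_i$, so $(g_i')=(g_i)$. By symmetry the same holds if $(g_i')$ repeats in $\g'$. Thus $(g_i)=(g_j)$ if and only if $(g_i')=(g_j')$. Choose a set $\Sigma$ of indices containing one position of each branch. It suffices to find an automorphism of $S$ taking $(g_i')$ to $(g_i)$ for all $i\in\Sigma$. If $|\Sigma|=1$ this is clear.

Suppose that $|\Sigma|=2$, and choose $i$ with $(g_{i-1})\neq(g_i)$. By \ref{lem:pres}(3), $\psi$ induces $S/(g_{i-1},g_i)\cong S/(g'_{i-1},g'_i)$. If $d$ is the dimension of this algebra, then each of the two ordered pairs of branches becomes $((y),(y-x^d))$ in suitable coordinates, and we are done.

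Suppose that $|\Sigma|\geq3$. Choose general linear coordinates. By Weierstrass preparation we may take $g_i=y-p_i$ and $g_i'=y-p_i'$ with $p_i,p_i'\in x\C\lal x\ral$. For $i\in\Sigma$, the element $\ell_i$ is divisible by $\prod_{j\in\Sigma\setminus i}g_j$. Setting $y=p_i$ in \eqref{eq:close} therefore gives
\[
p_i'-p_i=r_i\prod_{j\in\Sigma\setminus i}(p_i-p_j)\qquad\text{with }r_i\in\C\lal x\ral.
\]
Define $\varphi\colon S\to S$ by Lagrange interpolation:
\[
\varphi(x)=x,\qquad\varphi(y)=y+\sum_{i\in\Sigma}r_i\prod_{j\in\Sigma\setminus i}(y-p_j).
\]
The sum has order at least $|\Sigma|-1\geq2$, so $\varphi$ is an automorphism. For $i\in\Sigma$ the element $\varphi(g_i')$ vanishes on $y=p_i$ and has order one, so it generates $(g_i)$.
\end{proof}

\begin{prop}\label{prop:typeA}
Let $A=\Lcon(\pi)$ be as in \textnormal{\S\ref{sec:con}}. If some $e_iAe_i$ is a quotient of $\C\lal z\ral$, then $\scrR$ is $cA_n$.
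\end{prop}
\begin{proof}
Suppose that for general $t$ the Dynkin diagram $\Delta$ of $\scrR/t$ has type $D$ or $E$. By \ref{lem:slice}, regard $i$ as a vertex of $\Delta$, so that $e_iAe_i/t\cong e_i\Pi e_i$. By the McKay correspondence, the rank of $M_i$ is the coefficient $\delta_i$ of the highest root at $i$.

We first show that $\delta_i=1$. Otherwise, inspection of the diagrams gives a subdiagram $\Delta'\ni i$ of type $D$ or $E$ whose own extending vertex would be attached at $i$. The algebra $e_i\Pi(\Delta')e_i$ is a quotient of $e_i\Pi e_i$ and is graded by path length, so it is generated by one homogeneous element. On the other hand, by knitting, it has a homogeneous basis in the following degrees.
\[
\begin{array}{cccc}
\hline
D_m&E_6&E_7&E_8\\
\hline
0,\,2,\,2m-6,\,2m-4&\quad0,\,4,\,6,\,10&\quad0,\,6,\,10,\,16&\quad0,\,10,\,18,\,28\\
\hline
\end{array}
\]
These form an arithmetic progression only for $D_5$. There the degree two part is spanned by the $2$-cycle through the adjacent leaf, which has square zero. This is a contradiction.

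So $M_i$ has rank one, whence $\End_\scrR(M_i)=\scrR$ and $\scrR\to e_iAe_i$ is surjective. A general $t$ then generates the principal maximal ideal of $e_iAe_i$, so $e_i\Pi e_i=\C$. This is impossible in types $D$ and $E$: there $e_i\Pi e_i$ is nonzero in degree $2$ if $i$ is not a leaf, and in degree $2d+2$ if $i$ is a leaf at distance $d$ from the branch vertex. Hence $\scrR$ is $cA_m$ for some $m$, and $m=n$ by \ref{thm:zhang}(1).
\end{proof}

\begin{theorem}\label{thm:unique}
For every Type $A$ potential $f$ there is, up to isomorphism, exactly one crepant resolution $\pi$ of a cDV singularity with $\Lcon(\pi)\cong\Jac(f)$. Moreover, $f\cong f'$ if and only if $\g(f')\cong\g(f)$ or $\g(f')\cong\g(f)^{\mathrm{rev}}$.
\end{theorem}
\begin{proof}
Put $\g=\g(f)$. Existence is \ref{thm:zhang}(2). Suppose that $\Lcon(\pi)\cong A(\g)$. Since $e_1A(\g)e_1$ is a quotient of $S/g_0\cong\C\lal z\ral$, \ref{prop:typeA} and \ref{thm:zhang}(1) give $\pi\cong\pi_{\g'}$ for some $\g'$. By \ref{prop:iso}, $\g'\cong\g$ or $\g'\cong\g^{\mathrm{rev}}$, and in either case $\pi\cong\pi_\g$. The last assertion follows from \ref{prop:iso} and the isomorphisms stated after \ref{thm:zhang}.
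\end{proof}

\section{Derived Equivalences of Contraction Algebras}\label{sec:cDV}
This section proves \ref{intro:cDV}. In \S\ref{sec:dualising} we construct the dualising complex inside $\scrC$. In \S\ref{sec:balanced} we use it to show that balanced tilting complexes give crepant resolutions.

\begin{notation}\label{not:N}
Keep the setting of \S\ref{sec:con}, with $\scrR$ of any Dynkin type, and put $A=\End_\scrC(M)$.
\begin{enumerate}
\item Let $F$ be the torsion ideal of $A$, and put $\bar A=A/F$.
\item Let $N=\Hom_\scrC(M,M[1])=\Hom_\scrC(M,M[-1])$. It is torsion-free by \ref{thm:known}(2), so $FN=0=NF$ and $N$ is an $\bar A$-bimodule.
\item Through $\Hom_\scrC(M,-)$, identify $\add M$ with $\operatorname{proj}A$. A two-term complex $U$ is then a morphism $U^{-1}\to U^0$ in $\add M$, and we write $cU\in\scrC$ for its cone.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:cone}
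Let $U,U'$ be two-term complexes.
\begin{enumerate}
\item If $H^{\pm1}(U,U';N)=0$, then $\Hom_\scrC(cU,cU')\cong\Hom_{\per A}(U,U')$. When $U=U'$ this is an isomorphism of algebras.
\item If $H^{\pm1}(U,U';A)=0$, then $\Hom_\scrC(cU,cU'[1])\cong H^0(U,U';N)$ as $V$-modules.
\item If $N=0$, then $\Hom_{\per A}(U,U'[1])$ embeds in $\Hom_\scrC(cU,cU'[1])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form the cones in the dg category of matrix factorisations. Elements of $\Hom^\bullet(cU,cU')$ are $2\times2$ matrices with entries $U^a\to U'^{\,b}$. Filtering by $b-a$ gives a $V$-linear spectral sequence converging to $\Hom_\scrC(cU,cU'[p+q])$, with
\[
E_2^{p,q}=\begin{cases}H^p(U,U';A)&q\text{ even},\\H^p(U,U';N)&q\text{ odd}.\end{cases}
\]
Only the columns $p=-1,0,1$ occur, so $E_2^{0,q}=E_\infty^{0,q}$. This gives the isomorphisms in (1) and (2). If $N=0$ then $d_2=0$, which gives (3). The isomorphism in (1) represents a class by a closed triangular matrix and takes its diagonal, so it respects composition of such matrices.
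\end{proof}

\subsection{The dualising complex}\label{sec:dualising}

\begin{theorem}\label{thm:gorenstein}
The complex $\omega=\D A$ is a two-term tilting complex. In particular $\id A\leq1$, and $\nu$ is an autoequivalence of $\per A$. Moreover there is a $V$-algebra automorphism $\rho$ of $\bar A$, fixing every $e_i$, and there are bimodule isomorphisms
\begin{equation}\label{eq:bimod}
{}_\rho N\cong\Hom_V(\bar A,V),\qquad N_\rho\cong\Hom_{\per A}(\omega,A[1]).
\end{equation}
\end{theorem}
\begin{proof}
(1) We first construct a two-term complex $W$. For each $i$, choose $Y_i\in\add M$ and $p_i\colon Y_i\to M_i$ such that $\Hom_\scrC(M,p_i)$ has image $e_iF$. Complete $p_i$ to a triangle
\begin{equation}\label{eq:triangle}
X_i\xrightarrow{d_i}Y_i\xrightarrow{p_i}M_i\xrightarrow{q_i}X_i[1].
\end{equation}
The exact sequence $0\to e_i\bar A\to\Hom_\scrC(M,X_i[1])\to\Hom_\scrC(M,Y_i[1])$ shows that its middle term is torsion-free. So $X_i\in\add M$ by \ref{thm:known}(2). Let $W_i$ be the two-term complex $X_i\to Y_i$, so that $cW_i\cong M_i$. We drop the index $i$ for the direct sum over all $i$.

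The entries of $p_i$ lie in $F$, which kills $N$ on both sides. The long exact sequences of \eqref{eq:triangle} therefore give
\begin{equation}\label{eq:W}
\begin{gathered}
H^0(W_i)\cong e_iF,\qquad H^{-1}(W_i)\cong e_iN,\\
H^0(W_i\otimes_AN)=0,\qquad\Hom_{\per A}(W_i,A[1])\cong Ne_i.
\end{gathered}
\end{equation}
The two isomorphisms on the right are induced by $q_i$.

(2) We show that $W_i\cong e_i\omega$. By \eqref{eq:UCT} and \eqref{eq:W}, $L_i=\D W_i$ is a left module in degree zero, with torsion submodule $(e_iF)^*$.

Let $K$ be the two-term complex $A\xrightarrow{t}A$. Then $H^{-1}(K,W_i;N)=0$ since $N$ is torsion-free, and $H^1(K,W_i;N)=0$ since it is a quotient of $H^0(W_i\otimes_AN)$. The object $cK$ is locally free on the punctured spectrum, because at each point of it either $t$ is invertible or $\scrR$ is regular. Hence
\begin{align*}
(L_i/tL_i)^*&\cong\Hom_{\per A}(K,W_i)\tag{since $W_i\cong\D L_i$}\\
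&\cong\Hom_\scrC(cK,M_i)\tag{by \ref{lem:cone}(1)}\\
&\cong\Hom_\scrC(M_i,cK)^*\tag{by \ref{thm:known}(4)}\\
&\cong(Ae_i/tAe_i)^*.\tag{since $N$ is torsion-free}
\end{align*}
A closed endomorphism of $M$ acts diagonally on $K$ and on $cK$, and each isomorphism respects this action. So $L_i/tL_i\cong Ae_i/tAe_i$ as left $A$-modules, and this lifts to a surjection $Ae_i\to L_i$.

Consider the sum $A\to L$ of these surjections. The torsion submodules $F$ and $F^*$ are isomorphic over $V$, and $\dim_\C A/tA=\dim_\C L/tL$. Thus $A\cong L$ as $V$-modules, which forces the surjection to be bijective. Hence $W_i\cong\D(Ae_i)=e_i\omega$.

So $\omega$ is two-term. Since $\D$ is a duality, left multiplication gives $A\cong\RHom_A(\omega,\omega)$. By \ref{prop:twoterm}(2) $\omega$ is tilting, so $\nu$ is an autoequivalence. Also $\id A\leq1$ by \ref{lem:balanced}(1).

(3) Identify $A$ with $\End_{\per A}(W)$ using (2). A chain map $(\xi,\eta)\colon W\to W$ extends to an endomorphism $(\xi,\eta,\gamma)$ of the sum of the triangles \eqref{eq:triangle}. If the chain map is null-homotopic, then $\xi$ factors through $d$, so $q\gamma=\xi[1]q=0$. Then $\gamma$ factors through $p$ and lies in $F$. Consequently $(\xi,\eta)\mapsto\gamma$ is a well-defined $V$-algebra homomorphism $A\to\bar A$, sending $e_i$ to $e_i$.

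This homomorphism is surjective. Indeed, for any $\gamma\in A$ the morphism $\gamma p$ is torsion, so it factors through $p$, and thus $\gamma$ extends to an endomorphism of the triangle. We obtain a surjective $V$-algebra endomorphism $\rho$ of $\bar A$, which is necessarily an automorphism. Since $q\gamma=\xi[1]q$, the isomorphisms induced by $q$ in \eqref{eq:W} give bimodule isomorphisms $H^{-1}(\omega)\cong{}_\rho N$ and $\Hom(\omega,A[1])\cong N_\rho$. Finally, $H^{-1}(\omega)=\Hom_V(A,V)=\Hom_V(\bar A,V)$.
\end{proof}

\subsection{Balanced complexes}\label{sec:balanced}

\begin{prop}\label{prop:twobalanced}
Let $T\in\twosilt A$ be balanced. Then $T$ is tilting, $cT$ is the object attached to a crepant resolution $\pi'$ of $\scrR$, and $\End(T)\cong\Lcon(\pi')$.
\end{prop}
\begin{proof}
The complex $G=\langle T,T\rangle_{\bar A}$ consists of free $V$-modules of finite rank, and $H^1G=0$. So it is homotopy equivalent to a complex of free modules in degrees $-1,0$. By \eqref{eq:bimod} and \ref{lem:twist}, there is a homotopy equivalence
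\begin{equation}\label{eq:dualG}
\langle T,T\rangle_N\simeq\langle T,T\rangle_{\Hom_V(\bar A,V)}\cong\Hom_V^\bullet(G,V).
\end{equation}
It follows that $H^{-1}(T,T;N)=0$ and that $H^0(T,T;N)$ is torsion-free.

Next we use $\nu T\geq T[1]$. The bimodule complex $\omega'=\RHom_A(\omega,A)$ has no cohomology above degree one, and $H^1\omega'\cong N_\rho$ by \eqref{eq:bimod}. Taking top cohomology in
\[
\RHom_A(\nu T,T)\cong\RHom_A(T,T\otimes_A^{\mathbf L}\omega')
\]
gives $H^1(T,T;N_\rho)\cong\Hom(\nu T,T[2])=0$. So $H^1(T,T;N)=0$ by \ref{lem:twist}. By \eqref{eq:dualG} the first differential of $G$ is then injective, that is, $H^{-1}G=0$. As $A\to\bar A$ has torsion kernel, $\Hom(T,T[-1])$ is torsion.

Now we use $T\geq\nu T$. By \eqref{eq:UCT} and \eqref{eq:serre}, the dual of the torsion submodule of $\Hom(T,T[-1])$ embeds in $\Hom(T,\nu T[1])=0$. Hence $\Hom(T,T[-1])=0$, and $T$ is tilting.

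We have shown that $H^{\pm1}(T,T;A)$ and $H^{\pm1}(T,T;N)$ all vanish. By \ref{lem:cone}, $\End_\scrC(cT)\cong\End(T)$, so $cT$ is basic with $n$ summands, and $\Hom_\scrC(cT,cT[1])\cong H^0(T,T;N)$ is torsion-free. Now apply \ref{thm:known}(3).
\end{proof}

The following breaks an arbitrary derived equivalence into steps of this kind.

\begin{prop}\label{prop:chain}
Let $B$ be a basic algebra derived equivalent to $A$, with $\id B\leq1$. Then there are algebras $A=A_0,A_1,\dots,A_l\cong B$, all contraction algebras of crepant resolutions of $\scrR$, such that each $A_{k+1}$ is the endomorphism algebra of a balanced complex in $\twosilt A_k$.
\end{prop}
\begin{proof}
Write $B=\End(T)$ with $T$ tilting. By \ref{lem:balanced}(2), $T$ is balanced. After a shift, $A\geq T\geq A[l]$ for some $l\geq0$, and we induct on $l$. If $l=0$ then $T\cong A$.

Let $l\geq1$. By \ref{lem:slice} and \ref{lem:join}(1), $T$ and $A[1]$ have a least upper bound $U$ among all silting complexes, and $U$ is two-term. We claim that $U$ is balanced. By \ref{thm:gorenstein}, $\nu$ is an automorphism of the poset of silting complexes, and $A$ is balanced. From
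\[
U\geq T\geq\nu T,\qquad U\geq A[1]\geq\nu A[1]
\]
we see that $\nu^{-1}U$ is an upper bound of $T$ and $A[1]$. Thus $\nu^{-1}U\geq U$, that is, $U\geq\nu U$. Similarly,
\[
\nu U[-1]\geq\nu T[-1]\geq T,\qquad\nu U[-1]\geq\nu A\geq A[1]
\]
give $\nu U[-1]\geq U$. This proves the claim. By \ref{prop:twobalanced}, $U$ is tilting and $A_1=\End(U)$ is the contraction algebra of a crepant resolution of $\scrR$.

The complex $T[1-l]$ is also an upper bound of $T$ and $A[1]$, so $U\geq T\geq U[l-1]$. The equivalence $\per A\to\per A_1$ given by $U$ therefore takes $T$ to a tilting complex $T_1$ with $\End(T_1)\cong B$ and $A_1\geq T_1\geq A_1[l-1]$. Apply the inductive hypothesis to $A_1$ and $T_1$.
\end{proof}

\begin{theorem}\label{thm:cDV}
For a basic algebra $B$ derived equivalent to $\Lcon(\pi)$, the following are equivalent.
\begin{enumerate}
\item $B$ is the contraction algebra of a crepant resolution of some cDV singularity.
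\item $\id B\leq1$.
\item $B$ is the contraction algebra of a crepant resolution of $\scrR$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is \ref{thm:gorenstein}, (2)$\Rightarrow$(3) is \ref{prop:chain}, and (3)$\Rightarrow$(1) is trivial.
\end{proof}

\section{Derived Equivalence Classes in Type $A$}
By \ref{prop:chain}, it remains to find the balanced two-term complexes over $A=A(\g)$, together with their cones. Choose coordinates with $g_i=y-p_i(x)$ for all $i$, and take $t=x$. By \ref{lem:pres}(2), $A/xA$ is the preprojective algebra $\Pi$ of type $A_n$ on the arrows $\alpha_i,\beta_i$, independently of $\g$.

\subsection{Chambers and cones}

\begin{notation}
For $J\subseteq\{0,\dots,n\}$, let $\one_J\in\mathbb{R}^{n+1}$ be its indicator vector.
\begin{enumerate}
\item Identify $K_0(\per A)\otimes\mathbb{R}$ with $\mathbb{R}^{n+1}/\mathbb{R}(1,\dots,1)$ by $[e_iA]=\one_{[0,i)}$. The coordinates are $\theta_0,\dots,\theta_n$, and permutations act by $w\one_J=\one_{w(J)}$.
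\item Let $C_+$ be the chamber $\theta_0>\dots>\theta_n$ of the hyperplanes $\theta_j=\theta_k$. The chamber $wC_+$ is spanned by the vectors $\one_{w[0,i)}$ with $1\leq i\leq n$.
\item For chambers $C,C'$, let $\Sep(C,C')$ be the set of pairs $\{j,k\}$ such that $\theta_j=\theta_k$ separates them. Thus $\Sep(C,C'')=\Sep(C,C')\triangle\Sep(C',C'')$, and $\Sep(C_+,wC_+)=\Inv(w^{-1})$.
\item If the classes of the summands of two silting complexes $X,X'$ span chambers $C,C'$, write $\Sep(X,X')=\Sep(C,C')$. Then $\Sep(X,X'[1])$ is the complement of $\Sep(X,X')$.
\end{enumerate}
\end{notation}

Mizuno \cite{M} proved that the cones of the two-term silting complexes of $\Pi$ are the Weyl chambers, and that their order is the weak order. By \ref{prop:twoterm}(1) the same holds for $A$. Explicitly, there is a bijection $w\mapsto T_w$ from permutations of $\{0,\dots,n\}$ to $\twosilt A$, the summands of $T_w$ have classes $\one_{w[0,i)}$, and
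\begin{equation}\label{eq:order}
X\geq X'\iff\Sep(A,X)\subseteq\Sep(A,X')\qquad\text{for }X,X'\in\twosilt A.
\end{equation}

\begin{lemma}\label{lem:conesA}
For a nonempty proper subset $J\subset\{0,\dots,n\}$, the two-term presilting complex of class $\one_J$ has cone $S/g_J$. In particular, $cT_w$ is the object attached to $\pi_{\g^w}$.
\end{lemma}
\begin{proof}
Write $J=[j_1,k_1)\cup\dots\cup[j_r,k_r)$ with $0\leq j_1<k_1<j_2<\dots<k_r\leq n+1$. Consider the map
\[
\bigoplus_{s=1}^rM_{j_s}\longrightarrow\bigoplus_{s=1}^rM_{k_s}
\]
whose nonzero components are $M_{j_s}\to M_{k_s}$, a composite of $\alpha$'s, and $M_{j_s}\to M_{k_{s-1}}$ for $s\geq2$, a composite of $\beta$'s. It defines a two-term complex $U_J$ of class $\one_J$.

Let $z_s$ be the generator of $M_{k_s}$, and put $z_0=0$. The cokernel of the map is obtained by imposing $g_{[j_s,k_s)}z_s=-z_{s-1}$ for all $s$. These relations already imply $g_{<k_s}z_s=0$, so the cokernel is $S/g_J$, generated by $z_r$. The source, target and cokernel have multiplicities $\sum j_s$, $\sum k_s$ and $\sum(k_s-j_s)$. So the kernel has finite length, and it vanishes because the source is CM. Hence $cU_J\cong S/g_J$.

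By \ref{prop:twoterm}(2), it remains to show that $U_J$ is presilting. By \ref{not:H} this depends only on the complex $U_J/xU_J$ over $\Pi$, which does not depend on $\g$. So we may assume that the branches are distinct. Then $N$ is both torsion and torsion-free, so it is zero. Moreover $S/g_J$ is a summand of the object attached to some $\pi_{\g^w}$, so $\Hom_\scrC(cU_J,cU_J[1])=0$ for the same reason. Now apply \ref{lem:cone}(3).
\end{proof}

\begin{prop}\label{prop:tau}
The functor $\nu$ acts on $K_0(\per A)$ as the permutation $\tau_\g$.
\end{prop}
\begin{proof}
By \ref{thm:gorenstein}, $\nu A=\bigoplus W_i$ is isomorphic to $T_\sigma$ for some $\sigma$. If $W_i$ has class $\one_{\sigma[0,k)}$, then $S/g_{<i}\cong cW_i\cong S/g_{\sigma[0,k)}$ by \ref{lem:conesA}. These are nonfree indecomposable modules, so $(g_{<i})=(g_{\sigma[0,k)})$, and comparing orders gives $k=i$. Thus $\nu$ acts as $\sigma$, and $(g_{\sigma(i)})=(g_i)$ for all $i$.

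Let $j<k$ with $(g_j)=(g_k)$. By \ref{lem:pres}(3), $Y=e_{j+1}A(g_j,\dots,g_k)$ is an $A$-module. We have $Ye_l\cong S/(g_j,g_l\cdots g_k)=S/g_j\cong V$ for $j<l\leq k$, and $Ye_l=0$ otherwise. So the linear form $[P]\mapsto\operatorname{rank}_V\Hom_A(P,Y)$ on classes of projective modules is $\theta_j-\theta_k$.

Since $H^0(W_i)$ is torsion and $Y$ is torsion-free, $\Hom_A(W_i^0,Y)\to\Hom_A(W_i^{-1},Y)$ is injective. Hence $\theta_j-\theta_k\leq0$ on every $[W_i]$, so $\theta_j<\theta_k$ on $\sigma C_+$. This says that $\sigma^{-1}(j)>\sigma^{-1}(k)$. Therefore $\sigma^{-1}$ reverses the positions of each branch, and $\sigma=\tau_\g$.
\end{proof}

Applying $\nu$ to \eqref{eq:order}, we deduce that for silting complexes $X,X'$ between $\nu A$ and $\nu A[1]$,
\begin{equation}\label{eq:ordernu}
X\geq X'\iff\Sep(\nu A,X)\subseteq\Sep(\nu A,X').
\end{equation}

\subsection{The classification}
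We find the balanced complexes by comparing \eqref{eq:order} with \eqref{eq:ordernu}. An \emph{inversion set} is a set of the form $\Inv(w)$.

\begin{lemma}\label{lem:inv}
If $\sE$, $\sG$ and $\sE\triangle\sG$ are inversion sets, then so are $\sE\cup\sG$ and $\sE\cap\sG$.
\end{lemma}
\begin{proof}
For $i<j<k$, record which of $\{i,j\},\{j,k\},\{i,k\}$ lie in a given set by a word of length three in $0,1$. The set is an inversion set if and only if the words $110$ and $001$ never occur, since this expresses transitivity of the associated order.

The word $001$ cannot occur for $\sE\cup\sG$, as it would occur for $\sE$ or $\sG$. If $110$ occurs for $\sE\cup\sG$, then the words for $\sE,\sG$ are $100,010$ in some order. Similarly, $110$ cannot occur for $\sE\cap\sG$, and if $001$ occurs then the words for $\sE,\sG$ are $101,011$ in some order. In both remaining cases $110$ occurs for $\sE\triangle\sG$, a contradiction.
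\end{proof}

\begin{prop}\label{prop:criterion}
Let $w$ be a permutation, and put $\tau=\tau_\g$ and $\tau'=\tau_{\g^w}$. The following are equivalent.
\begin{enumerate}
\item $T_w$ is balanced.
\item The set $\Inv(w^{-1})$ is stable under $\tau$.
\item $w\tau'w^{-1}=\tau$ and $w(\Inv(\tau'))=\Inv(\tau)$.
\end{enumerate}
When these hold, $T_w$ is tilting and $\End(T_w)\cong A(\g^w)$.
\end{prop}
\begin{proof}
Put $T=T_w$, $\sE=\Inv(\tau)$ and $\sG=\Inv(w^{-1})$. Since $\tau$ is an involution, $\tau\sE=\sE$. By \ref{prop:tau},
\[
\Sep(A,\nu A)=\sE,\qquad\Sep(A,T)=\sG,\qquad\Sep(\nu A,\nu T)=\tau\sG.
\]
Note that $\nu T$ lies between $\nu A$ and $\nu A[1]$. Since $\nu A\geq A[1]\geq\nu A[1]$, the same holds for every two-term $X\leq\nu A$, and for $X'[1]$ whenever $X'\geq\nu A$ is two-term. So \eqref{eq:ordernu} applies to all these silting complexes.

(1)$\Rightarrow$(2): Using \ref{lem:join}(2), put $X=T\wedge\nu A$ and $X'=T\vee\nu A$. By \eqref{eq:order}, $\Sep(A,X)\supseteq\sE\cup\sG$ and $\Sep(A,X')\subseteq\sE\cap\sG$. Therefore
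\[
\Sep(\nu A,X)\supseteq\sG\setminus\sE,\qquad\Sep(\nu A,X')\supseteq\sE\setminus\sG.
\]
As $T$ is balanced, $\nu T$ is a lower bound of $T$ and $\nu A$. So $X\geq\nu T$, and \eqref{eq:ordernu} gives $\sG\setminus\sE\subseteq\tau\sG$. Likewise $\nu T[-1]$ is an upper bound of $T$ and $\nu A$. So $\nu T\geq X'[1]$, and \eqref{eq:ordernu} shows that $\tau\sG$ is disjoint from $\sE\setminus\sG$. Thus $\tau\sG\cap\sE\subseteq\sG$, and applying $\tau$ gives $\sG\cap\sE\subseteq\tau\sG$. Altogether $\sG\subseteq\tau\sG$, so $\sG=\tau\sG$.

(2)$\Rightarrow$(1): Now $\sE\triangle\sG=\Sep(A,\nu T)$ is an inversion set. By \ref{lem:inv}, there are $X,X'\in\twosilt A$ with $\Sep(A,X)=\sE\cup\sG$ and $\Sep(A,X')=\sE\cap\sG$. By \eqref{eq:order}, both $T$ and $\nu A$ lie between $X'$ and $X$. Moreover
\[
\Sep(\nu A,X)=\sG\setminus\sE,\qquad\Sep(\nu A,\nu T)=\sG,
\]
and $\Sep(\nu A,X'[1])$ is the complement of $\sE\setminus\sG$. These three sets increase, so \eqref{eq:ordernu} gives the middle two inequalities in
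\[
T\geq X\geq\nu T\geq X'[1]\geq T[1].
\]

(2)$\Leftrightarrow$(3): We have
\[
w\bigl(\Inv(w^{-1}\tau w)\bigr)=\Sep(wC_+,\tau wC_+)=\sG\triangle\sE\triangle\tau\sG.
\]
So (2) holds if and only if $w(\Inv(w^{-1}\tau w))=\sE$, and (3) implies this. Conversely, assume this equality. The permutation $w^{-1}\tau w$ preserves the set of positions of each branch of $\g^w$. It inverts every pair of positions of the same branch, because $\sE$ contains all such pairs for $\g$. Hence $w^{-1}\tau w=\tau'$, and (3) follows.

The last assertion follows from \ref{prop:twobalanced} and \ref{lem:conesA}.
\end{proof}

\begin{theorem}\label{thm:derived}
The algebras $A(\g)$ and $A(\g')$ are derived equivalent if and only if $\g\approx\g'$, and in that case a two-term tilting complex gives a derived equivalence. Hence $f\mapsto\g(f)$ induces a bijection from derived equivalence classes of Type $A$ potentials on $Q_n$ to $\approx$-classes of configurations $(g_0,\dots,g_n)$.
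\end{theorem}
\begin{proof}
If $w$ satisfies \eqref{eq:approx}, then $T_w$ is tilting with $\End(T_w)\cong A(\g^w)\cong A(\g')$, by \ref{prop:criterion}.

Conversely, suppose that $A(\g')$ is derived equivalent to $A(\g)$. By \ref{thm:gorenstein} we have $\id A(\g')\leq1$, so \ref{prop:chain} gives a chain $A(\g)=A_0,\dots,A_l\cong A(\g')$. By \ref{lem:balanced}(2), whether a tilting complex is balanced does not depend on the choice of $t$. Applying \ref{prop:criterion} at each step, we find configurations $\g=\g_0\approx\g_1\approx\dots\approx\g_l$ with $A_k\cong A(\g_k)$. By \ref{prop:iso}, $\g'\cong\g_l$ or $\g'\cong\g_l^{\mathrm{rev}}$. In either case $\g'\approx\g_l\approx\g$.

By \ref{thm:zhang}(2), the map $f\mapsto\g(f)$ is thus well defined and injective on classes. It is surjective because every $A(\g)$ is isomorphic to some $\Jac(f)$.
\end{proof}

\begin{cor}\label{cor:base}
If $f\simeq f'$, then $\scrR_{\g(f)}\cong\scrR_{\g(f')}$. The contraction algebras of all crepant resolutions of $\scrR_\g$ are derived equivalent if and only if $\scrR_\g$ is isolated or is isomorphic to the singularity $uv=y^{n+1}$.
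\end{cor}
\begin{proof}
The first claim follows from \ref{thm:derived} and the first condition of \eqref{eq:approx}. If the branches are distinct, then $\g\approx\g^w$ for all $w$. If they all coincide, then there is only one crepant resolution.

In the remaining case, let $m_1,\dots,m_r$ be the multiplicities of the branches, where $r\geq2$ and $m_1\geq2$. For an ordering in which equal branches are consecutive, the involution has exactly $\sum\binom{m_s}{2}$ inversions. Now put the first branch in positions $0,2,3,\dots,m_1$ and a different branch in position $1$. The involution still inverts all pairs of positions of equal branches, and it also inverts $\{1,m_1\}$. These two orderings are not related by $\approx$, so \ref{thm:derived} applies.
\end{proof}

\section{Special cases}
We first complete the derived classification of \cite[1.6]{Z1}, which covers the finite-dimensional Jacobi algebras on the double $A_3$ quiver without loops.

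\begin{cor}\label{cor:A3}
On the double $A_3$ quiver without loops, two Type $A$ potentials with infinite-dimensional Jacobi algebras are derived equivalent only if they are isomorphic. In particular $\x^2+\x\y\not\simeq\x^2+\x\y+\frac14\y^2$.
\end{cor}
\begin{proof}
By \cite[1.5 and \S6.1]{Z1}, the isomorphism classes of such potentials, and configurations realising them, are those in the first two columns below.
\[
\begin{array}{llcc}
\hline
f&\g&\tau_\g&|\Inv(\tau_\g)|\\
\hline
\x^2+\x\y+\frac14\y^2&(2x+y,\ x,\ y,\ 2x+y)&(0\,3)&5\\
\x^p+\x\y,\ p\geq2&(y+px^{p-1},\ x,\ y,\ x)&(1\,3)&3\\
\x\y&(y,\ x,\ y,\ x)&(0\,2)(1\,3)&4\\
\hline
\end{array}
\]
By \ref{thm:derived} the last column is a derived invariant, so it separates the rows. In the second row, the two branches which do not repeat meet with multiplicity $p-1$, so $p$ is also a derived invariant.
\end{proof}

\begin{example}\label{ex:double}
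Suppose that one branch occurs twice, in positions $j<k$, and that no other branch repeats. Then $\tau_\g=(j\,k)$, and its inversions are $\{j,k\}$ together with $\{j,l\}$ and $\{l,k\}$ for $j<l<k$. So the derived equivalence class records exactly the plane curve and the set of branches lying between the two copies, up to automorphisms of $S$.

For instance, $uv=x^2y(x+y)$ has twelve crepant resolutions. Their contraction algebras form four isomorphism classes and three derived equivalence classes. The algebras $A(x,x,y,x+y)$ and $A(y,x,x,x+y)$ are derived equivalent by \ref{thm:derived}, but are not isomorphic by \ref{prop:iso}.
\end{example}

\begin{example}\label{ex:cA2}
For $uv=x^2y$, the involutions of $(x,x,y)$ and $(x,y,x)$ have one and three inversions respectively. So the two contraction algebras are not derived equivalent, as suggested in \cite{Z1}.

The algebra $A=A(x,y,x)$ is free over $\C\lal y\ral$, and $\beta_1\alpha_1=ye_1$, so $\alpha_1\colon e_1A\to e_2A$ is injective. For $w=(0\,1)$, the silting complex $T_w=(e_1A\to e_2A)\oplus e_2A$ is therefore isomorphic to a module, and hence is tilting. It is not balanced, since $\Inv(w)=\{\{0,1\}\}$ is not stable under $(0\,2)$. By \ref{lem:balanced}(2) and \ref{thm:gorenstein}, $\End(T_w)$ is not the contraction algebra of any crepant resolution. Thus the conditions in \ref{thm:cDV} are not automatic when $\scrR$ is not isolated.
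\end{example}

\end{document}
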